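\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rf}{\mathrm{ref}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{No self-correcting quantum memory from\\ commuting long-range interactions in two dimensions}
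\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long-range interactions offer a way around the no-go theorems for self-correcting quantum memories in two dimensions. In the known few-body proposals, however, the interaction strength per spin diverges with the system size. We prove that this is unavoidable for commuting few-body interactions. Suppose that the strength per spin is bounded and that the coupling of two spins tends to zero with their distance, at any rate. Then, at every positive temperature, the Davies dynamics destroys entanglement with a reference system in a time proportional to the initial relative entropy. A thermally encoded qubit therefore has a bounded lifetime, and no encoding achieves more than a lifetime linear in the volume. This covers all summable power laws and all Kac-normalized ones, and it is stable under weak non-commuting perturbations of arbitrary range. The proof represents the Gibbs state exactly as a mixture of products of commuting short-range operators. As applications, we obtain an area law for the entanglement of formation in every dimension and the absence of thermal topological order in the plane.
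\end{abstract}

\section{Introduction}

A self-correcting quantum memory is a many-body system that keeps a qubit intact in contact with a heat bath, without active error correction, for a time that diverges with its size. Which Hamiltonians have this property is a basic question for both quantum computing and the theory of phases at positive temperature~\cite{Review}. The four-dimensional toric code has it~\cite{DKLP,AHHH}, and a three-dimensional example was found recently~\cite{BDL}.

The question concerns spins on a finite set \(\Lambda\subset\Z^D\) with a Hamiltonian and Gibbs state
\[
  H=\sum_{Z\subset\Lambda}\Psi(Z),\qquad \rho=\frac{\e^{-\beta H}}{\Tr\e^{-\beta H}},
\]
where \(\Psi(Z)\) acts on the spins in \(Z\). In most quantum codes the terms commute, and each involves a bounded number of spins. For \(D=2\), earlier work falls into two groups.

\begin{enumerate}[label=(\alph*)]
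\item \textbf{No-go theorems for finite-range interactions.}
The toric code has a bounded relaxation time~\cite{AFH}. The energy barrier is bounded for stabilizer codes~\cite{BT} and for commuting projector codes with local topological order~\cite{LP}. Gibbs states of commuting Hamiltonians are topologically trivial~\cite{Hastings}. Recently, the lifetime of an arbitrarily encoded qubit was shown to be at most linear in \(|\Lambda|\) for commuting interactions and at most polynomial for general ones. We refer to Douglas and Mghirbi~\cite[Section~1.2 and Table~1]{DM} for these results, for related bounds of Wang, and for bounds in higher dimensions.

\item \textbf{Proposals with long-range interactions.}
Long-range forces between the anyons of the toric code can make the lifetime diverge~\cite{HCC,CRL,PCL}. These forces are not summable, so the energy is superextensive. Their realization through gapless mediators is examined critically in~\cite{LYPP}. Gliozzi, Hughes and Kim~\cite{GHK} argue that an extensive Hamiltonian can be self-correcting if it contains loop operators on arbitrarily many spins.
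\end{enumerate}

This leaves open whether \emph{few-body} long-range interactions of \emph{bounded strength per spin} can protect a qubit in the plane. The classical analogue suggests that they can: an Ising chain of finite range cannot store a bit, but Dyson's chain with summable couplings \(r^{-\alpha}\), \(1<\alpha<2\), orders at low temperature~\cite{Dyson}. We show that for commuting interactions the answer is negative.

\subsection{Lifetime bounds for long-range interactions}

Let the terms \(\Psi(Z)\) commute, act on at most \(k\) spins, and satisfy
\begin{equation}\label{eq:intro-assumptions}
  \sum_{Z\ni x}\norm{\Psi(Z)}\le J,\qquad
  \sum_{Z\ni x,y}\norm{\Psi(Z)}\le F\bigl(d(x,y)\bigr),\qquad
  \lim_{r\to\infty}F(r)=0 .
\end{equation}
Let \(\xi_0\) be any joint state of the spins and a reference system, and let \(\xi_t\) be the state after the spins have been coupled to the bath for a time \(t\). Our main result, Theorem~\ref{thm:main}, states that for \(D=2\)
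\begin{equation}\label{eq:intro-main}
  \operatorname{dist}\bigl(\xi_t,\text{separable states}\bigr)
  \le C\sqrt{\frac{S(\xi_0\,\Vert\,\rho\otimes\xi_0^{\rf})}{t}},
\end{equation}
where \(S\) is the relative entropy and \(C\) does not depend on \(\Lambda\). Table~\ref{tab} compares this with earlier results. We point out three features.

\begin{enumerate}[label=(\roman*)]
\item \emph{No rate of decay is needed.} The couplings beyond any fixed distance may even have total strength of order one, as in mean-field models.
\item \emph{The assumptions in~\eqref{eq:intro-assumptions} are needed.} The bound fails if either the bounded strength or the decay is dropped, see Section~\ref{sec:sharp}.
\item \emph{The bound is stable.} It survives the addition of any \(k\)-body interaction whose strength per spin is below a temperature-dependent threshold. This perturbation need not commute or decay.
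\end{enumerate}

The bound~\eqref{eq:intro-main} does not say that the system thermalizes. Our class contains Ising ferromagnets, which retain classical information for very long times.

\begin{table}[t]
\centering\small
\caption{Lifetime of a qubit in two dimensions at fixed positive temperature. The precise dynamics and encodings are specified in the references.}\label{tab}
\begin{tabular}{lll}
\toprule
interaction & lifetime & reference\\
\midrule
finite range, commuting & \(O(|\Lambda|)\) & see~\cite{DM}\\
finite range, general & at most polynomial & see~\cite{DM}\\
few-body, unbounded strength & can diverge & \cite{HCC,CRL}\\
loops of unbounded length & argued to diverge & \cite{GHK}\\
\midrule
commuting, few-body, & \(O(1)\) for thermal encodings, & Corollary~\ref{cor:lifetime}\\
bounded strength, any decay & \(O(|\Lambda|)\) for all encodings & \\
\bottomrule
\end{tabular}
\end{table}

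The proof has three steps. First, commutativity and decay force almost all of the long-range interaction to act through local observables that commute with every term. The remainder is weak. From this we derive, in any dimension and at any positive temperature, an exact representation of \(\rho\) as a mixture of products of commuting short-range operators. Second, in the plane these products split further along a random checkerboard. This gives a Poincar\'e inequality conditional on a classical variable. Third, entropy production turns that inequality into~\eqref{eq:intro-main}.

Several tools come from earlier work. We use the algebraic decomposition of Bravyi and Vyalyi~\cite{BV}, and Hastings' idea of placing the corners of a tiling at holes created by thermal fluctuations~\cite{Hastings}. To obtain positive weights from a polymer expansion, we shift each polymer by a multiple of the identity and apply Shearer's criterion~\cite{Shearer,SS}. Kiani~\cite{Kiani} used this device to prove that Gibbs states are separable at high temperature, a phenomenon discovered in~\cite{BLMT} and extended to long-range interactions in~\cite{PZC}. Here polymers may overlap on the commuting observables, which removes the restriction on the temperature.

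\subsection{Further results}

\subsubsection{An area law for thermal entanglement}
For two-body couplings \(r^{-\alpha}\), the argument of~\cite{WVHC} gives an area law for the mutual information if \(\alpha>D+1\). Under a clustering assumption, \(\alpha>(D+1)/2\) suffices~\cite{KKS}. For our Hamiltonians, Theorem~\ref{thm:area} gives an area law for the entanglement of formation for every \(D\), every \(\beta\) and every rate of decay, with no clustering assumption.

\subsubsection{Absence of thermal topological order}
Theorem~\ref{thm:trivial} extends Hastings' theorem~\cite{Hastings} to long-range interactions. In the plane, \(\rho\) is close to a mixture of states obtained from a product state by unitaries of logarithmic range.

\subsection{Motivation from interacting anyon models}

The following family contains the normalized versions of the pair potentials studied in~\cite{CRL,PCL}.

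\begin{example}[Toric code with anyon interactions]\label{ex:toric}
Let \(A_s\) and \(B_p\) be the star and plaquette operators of the toric code on an \(L\times L\) torus. For \(\alpha\ge0\), put \(\mathcal N=\sum_{s'\ne s}d(s,s')^{-\alpha}\) and
\[
  H=-\sum_sA_s-\sum_pB_p
  +\frac1{\mathcal N}\sum_{s\ne s'}\frac{J_{ss'}A_sA_{s'}}{d(s,s')^\alpha}
  +\frac1{\mathcal N}\sum_{p\ne p'}\frac{J_{pp'}B_pB_{p'}}{d(p,p')^\alpha},
\]
with bounded coefficients of either sign. For \(\alpha>2\) the Kac factor \(\mathcal N\) stays bounded, while \(\alpha=0\) is the mean-field case. Since \(r^{-\alpha}/\mathcal N\le Cr^{-2}\) at every distance \(r\) on the torus, \eqref{eq:intro-assumptions} holds uniformly in \(L\). Our results equally allow non-abelian models and many-anyon couplings. They also allow long-range terms that are not functions of the short-range ones.
\end{example}

\section{Mathematical setup}

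Let \(\Lambda\subset\Z^D\) be finite and let \(d\) be the distance in the maximum norm. A set is \emph{\(\ell\)-connected} if any two of its points are joined within the set by steps of length at most \(\ell\). The maximal \(\ell\)-connected subsets of a set are its \emph{\(\ell\)-components}. Each site carries \(\C^q\), and \(\alg_X\) denotes the operators supported in \(X\subset\Lambda\). We write \(\norm\cdot\), \(\norm\cdot_1\) and \(\norm\cdot_2\) for the operator, trace and Hilbert-Schmidt norms.

An \emph{interaction} assigns a self-adjoint \(\Psi(Z)\in\alg_Z\) to each non-empty \(Z\subset\Lambda\). It is \emph{\(k\)-body} if \(\Psi(Z)=0\) for \(|Z|>k\). Its strength is \(\norm\Psi_\loc:=\max_x\sum_{Z\ni x}\norm{\Psi(Z)}\).

Throughout, we fix \(q\), \(k\), \(J\), \(\beta\in(0,\infty)\) and a non-increasing function \(F\colon[1,\infty)\to[0,\infty]\) that tends to zero. We set
\begin{equation}\label{eq:constants}
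  \kappa:=\beta q^{3k},\qquad \theta:=18^k\e^2,\qquad
  \lambda:=1+2k\kappa\theta J,\qquad \varepsilon_0:=\frac1{6k\kappa\theta^\lambda}.
\end{equation}

\begin{definition}[Admissible Hamiltonian]\label{def:adm}
A Hamiltonian \(H=\sum_Z(\Psi(Z)+\Phi(Z))\) is \emph{admissible} if \(\Psi\) and \(\Phi\) are \(k\)-body interactions such that
\begin{enumerate}[label=(\roman*),nosep]
\item \([\Psi(Z),\Psi(Z')]=0\) for all \(Z\), \(Z'\),
\item \(\norm\Psi_\loc\le J\),
\item \(\sum_{Z\ni x,y}\norm{\Psi(Z)}\le F(d(x,y))\) for all \(x\ne y\),
\item \(\norm\Phi_\loc\le\varepsilon_0\).
\end{enumerate}
\end{definition}

Periodic boundary conditions are included. Indeed, a cycle embeds injectively into \(\Z\) with Lipschitz constant \(2\) by interleaving its two halves. Doing this in each coordinate preserves admissibility after rescaling \(F\).

The bath is described by a Davies generator~\cite{Davies}. At each site \(x\), choose a self-adjoint basis \((G_{x,i})_i\) of \(\alg_{\{x\}}\) that is orthonormal for the normalized trace. If \(P_E\) are the spectral projections of \(H\), let \(G(\nu):=\sum_EP_{E+\nu}GP_E\). Thus \(G(\nu)^*=G(-\nu)\) and
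\[
  \tau_s(G):=\e^{\mathrm isH}G\,\e^{-\mathrm isH}=\sum_\nu\e^{\mathrm is\nu}G(\nu).
\]
Fix a continuous rate function \(\gamma>0\) with \(\gamma(\nu)=\e^{-\beta\nu}\gamma(-\nu)\), for instance the Metropolis rate \(\min\{1,\e^{-\beta\nu}\}\). The generator acts on states as
\begin{equation}\label{eq:davies}
  \calL(\xi):=\calL_0(\xi)+\sum_{x,i,\nu}\gamma(\nu)\Bigl(G_{x,i}(\nu)\,\xi\,G_{x,i}(\nu)^*-\tfrac12\bigl\{G_{x,i}(\nu)^*G_{x,i}(\nu),\xi\bigr\}\Bigr).
\end{equation}
Here \(\calL_0\) is any Lindblad generator with \(\calL_0(\rho)=0\). It may contain \(-\mathrm i[H,\cdot]\), a Lamb shift and further couplings to the bath.

We measure the sensitivity of \(A\in\alg_\Lambda\) to local changes by
\[
  \calE_x(A):=\sum_i\norm{[G_{x,i},A]\rho^{1/2}}_2^2,\qquad \calE(A):=\sum_{x\in\Lambda}\calE_x(A).
\]
All constants depend only on \(D,q,k,J,F,\beta\) and \(\gamma\). The value of \(C\) may change from line to line.

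\section{Lifetime bounds for commuting interactions}

\subsection{Loss of entanglement}

Let \(\Hi_\rf\) be a reference space of any finite dimension. For a state \(\xi\) on \(\Hi_\Lambda\otimes\Hi_\rf\), let \(\Delta(\xi)\) be the minimum of \(\frac12\norm{\xi-\xi'}_1\) over all states \(\xi'\) that are separable between the two factors.

\begin{theorem}[Loss of entanglement in the plane]\label{thm:main}
There is a constant \(C\) such that the following holds. Let \(H\) be admissible on a finite set \(\Lambda\subset\Z^2\), let \(\xi_0\) be a state on \(\Hi_\Lambda\otimes\Hi_\rf\) with reference marginal \(\xi_0^\rf\), and let \(\xi_t=(\e^{t\calL}\otimes\mathrm{id})(\xi_0)\). Then, for all \(t>0\),
\[
  \Delta(\xi_t)^2\le\frac Ct\,S(\xi_0\,\Vert\,\rho\otimes\xi_0^\rf).
\]
\end{theorem}

To store a qubit, one chooses an encoding channel \(\mathcal C\) from \(\C^2\) to \(\Hi_\Lambda\) and a decoding channel \(\mathcal R\). Both may act on the whole system and depend on \(t\). The entanglement fidelity \(\mathcal F(t)\) is the overlap of a Bell pair with its image under \(\mathcal R\e^{t\calL}\mathcal C\otimes\mathrm{id}\). A classical memory achieves the value \(1/2\).

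\begin{corollary}[No self-correction]\label{cor:lifetime}
For admissible \(H\) on \(\Lambda\subset\Z^2\) and all \(\mathcal C\) and \(\mathcal R\),
\[
  \mathcal F(t)\le\frac12+C\sqrt{\frac{1+S(\mathcal C(\mathbf 1/2)\,\Vert\,\rho)}{t}}.
\]
In particular, \(\mathcal F(t)\le\frac12+C/\sqrt t\) for thermal encodings, meaning \(\mathcal C(\mathbf 1/2)=\rho\), and \(\mathcal F(t)\le\frac12+C\sqrt{|\Lambda|/t}\) for all encodings.
\end{corollary}

\begin{proof}
Decoding preserves separability, and a separable state has overlap at most \(1/2\) with a Bell pair. Hence \(\mathcal F(t)\le\frac12+\Delta(\xi_t)\), where \(\xi_0\) is the encoded pair. The relative entropy in Theorem~\ref{thm:main} is the sum of \(S(\mathcal C(\mathbf 1/2)\Vert\rho)\) and the mutual information of \(\xi_0\). The latter is at most \(2\log2\), and the former is at most \(\norm{\log\rho}\le(2\beta(J+\varepsilon_0)+\log q)|\Lambda|\).
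\end{proof}

\subsection{Structure of the Gibbs state}

Theorem~\ref{thm:main} rests on two statements about equilibrium. The first holds in every dimension.

\begin{theorem}[Short-range mixture]\label{thm:mix}
There are constants \(R\in\mathbb N\) and \(C_0\ge1\) such that every admissible \(H\) on a finite \(\Lambda\subset\Z^D\) has the following representation. There is a countable set of \emph{bundles} \(b\). Each bundle has a support \(X_b\subset\Lambda\), a weight \(\pi_b\in[0,\frac12]\), and for each \(R\)-component \(Y\) of \(X_b\) a \emph{factor} \(K_{b,Y}\in\alg_Y\) with \(\frac12\le K_{b,Y}\le\frac32\). The weights satisfy
\begin{equation}\label{eq:weights}
  \sum_{b:\,x\in X_b}\pi_b\,3^{|X_b|}\le C_0\qquad\text{for all }x\in\Lambda.
\end{equation}
Moreover, there is a probability measure \(\mu\) on finite sets \(\omega\) of bundles with two properties.
\begin{enumerate}[label=\textup{(\alph*)}]
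\item If \(\mu(\omega)>0\), all factors of all bundles in \(\omega\) commute. Their product \(\sigma_\omega\) satisfies
\[
  \e^{-\beta H}=\sum_\omega\mu(\omega)\,\sigma_\omega .
\]
\item Let \(\Prob\) and \(\E\) refer to the random set that contains each \(b\) independently with probability \(\pi_b\). For every function \(f\ge0\) on finite sets of bundles that is increasing under inclusion,
\begin{equation}\label{eq:domination}
  \sum_\omega\mu(\omega)f(\omega)\,\sigma_\omega\le\E[f]\;\e^{-\beta H}.
\end{equation}
\end{enumerate}
\end{theorem}

We call \(Y\) the support of \(K_{b,Y}\), and say that a factor or bundle \emph{meets} a set if its support does. The factors of one bundle can be arbitrarily far apart, but each factor is \(R\)-connected, and large factors are exponentially rare.

\begin{theorem}[Conditional Poincar\'e inequality]\label{thm:poincare}
There is a constant \(C\) such that for every admissible \(H\) on a finite \(\Lambda\subset\Z^2\), the Gibbs state is a countable sum \(\rho=\sum_j\rho_j\) of positive semidefinite operators with
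\[
  \sum_j\min_{z\in\C}\norm{(A-z)\rho_j^{1/2}}_2^2\le C\,\calE(A)\qquad\text{for all }A\in\alg_\Lambda .
\]
\end{theorem}

The decomposition does not depend on \(A\). Thus all observables that are insensitive to local changes are close to functions of the same classical variable \(j\).

\subsection{Proof of the short-range mixture}

For \(A\in\alg_Z\) and \(Y\subset Z\), the \emph{slices} of \(A\) on \(Y\) are the operators \((\mathrm{id}\otimes\varphi)(A)\), where \(\varphi\) is a linear functional on \(\alg_{Z\setminus Y}\). They form a subspace \(\mathcal S_Y(A)\subset\alg_Y\), which is closed under adjoints if \(A=A^*\). Expansion in a product basis gives two facts, as in~\cite{BV}.
\begin{enumerate}[label=(S\arabic*),nosep]
\item If \([A,B]=0\) and \(\supp B\) is disjoint from \(Z\setminus Y\), then \(B\) commutes with \(\mathcal S_Y(A)\).
\item If \(Y_1,\dots,Y_n\) partition \(Z\), then \(A\in\mathcal S_{Y_1}(A)\otimes\dots\otimes\mathcal S_{Y_n}(A)\).
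\end{enumerate}

Slices of commuting terms need not commute, as the pair \(\sigma^X_x\sigma^X_y\), \(\sigma^Z_x\sigma^Z_y\) shows. The next lemma confines this failure to subsets of the supports that carry little total weight.

\begin{lemma}\label{lem:cores}
For every \(\varepsilon>0\) there is \(R\in\mathbb N\) with the following property. Let \(\Psi\) be \(k\)-body and satisfy \textup{(i)} and \textup{(iii)} of Definition~\ref{def:adm}. Then every \(Z\) with \(\Psi(Z)\ne0\) has a partition into \emph{parts} of diameter at most \(R\), and a possibly empty \emph{core} \(Z^\circ\subset Z\), such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \(\sum_{Z:\,x\in Z^\circ}\norm{\Psi(Z)}\le\varepsilon\) for all \(x\),
\item if \(Z_1^\circ\cap Z_2^\circ=\emptyset\), then every slice of \(\Psi(Z_1)\) on one of its parts commutes with every slice of \(\Psi(Z_2)\) on one of its parts.
\end{enumerate}
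\end{lemma}

\begin{proof}
\emph{Step 1: Local observables that commute with every term.}
For \(1\le|Y|\le k\) and \(W\subset\Lambda\setminus Y\), let \(V_Y(W)\) be the span of the spaces \(\mathcal S_Y(\Psi(Z))\) with \(Z\supset Y\) and \(Z\cap W=\emptyset\). This space decreases as \(W\) grows. Start from \(W=\emptyset\), and add at most \(k\) sites at a time for as long as this can lower the dimension. After at most \(q^{2k}\) steps we reach a set \(W_Y\) with \(|W_Y|\le kq^{2k}\) and
\[
  V_Y:=V_Y(W_Y)=V_Y(W_Y\cup U)\qquad\text{for all }U\subset\Lambda\setminus Y\text{ with }|U|\le k .
\]

Suppose that \(B\) is supported on at most \(k\) sites and commutes with all terms of \(\Psi\). Taking \(U=\supp B\setminus Y\), we see that \(V_Y\) is spanned by slices of terms \(\Psi(Z)\) for which \(Z\setminus Y\) avoids \(\supp B\). By (S1), \(B\) commutes with \(V_Y\). We apply this first to \(B=\Psi(Z')\) and find that every \(V_Y\) commutes with all terms. We may then apply it to \(B\in V_{Y'}\). Hence all elements of all spaces \(V_Y\) commute with each other.

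\emph{Step 2: The cores.}
Put \(\ell_0=1\). Given \(\ell_j\), let \(n_j\) be the number of subsets of \(\Z^D\) that contain the origin and have diameter at most \(k\ell_j\). Choose an integer \(\ell_{j+1}>\ell_j\) with
\[
  k^2q^{2k}\,n_j\,F(\ell_{j+1})\le\varepsilon .
\]
The partitions of \(Z\) into \(\ell_j\)-components become coarser as \(j\) runs from \(0\) to \(k\). Since \(|Z|\le k\), there is \(j<k\) for which the partitions at \(\ell_j\) and \(\ell_{j+1}\) agree. Fix such a \(j\) and call these components the \emph{clusters} of \(Z\). They have diameter at most \(k\ell_j\) and mutual distance larger than \(\ell_{j+1}\). Let \(Z^\circ\) be the union of the clusters \(Y\) with \(Z\cap W_Y\ne\emptyset\).

If \(x\in Z^\circ\), then \(Z\) contains a site \(y\in W_Y\), where \(Y\) is the cluster of \(x\). As \(y\notin Y\), we have \(d(x,y)>\ell_{j+1}\). For given \(x\) and \(j\), there are at most \(n_j\) choices of \(Y\) and then at most \(kq^{2k}\) choices of \(y\). The decay assumption therefore gives
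\[
  \sum_{Z:\,x\in Z^\circ}\norm{\Psi(Z)}\le\sum_{j<k}n_j\,kq^{2k}F(\ell_{j+1})\le\varepsilon .
\]

\emph{Step 3: The parts.}
Let \(r=k\ell_k\) and \(R=kr\), and let the parts of \(Z\) be its \(r\)-components. Each part is a union of clusters. Let \(\mathcal D\) be the commutative unital algebra generated by the spaces \(V_Y\) with \(\diam Y\le r\). A slice \(s\) of \(\Psi(Z)\) on a part has two properties.

First, \(s\) commutes with \(\mathcal D\). Indeed, a set of diameter at most \(r\) either avoids the given part, or avoids all other parts so that (S1) applies.

Second, \(s=\sum_iv_id_i\) with \(v_i\in\alg_{Z^\circ}\) and \(d_i\in\mathcal D\). This follows from (S2) for the partition into clusters, because \(\mathcal S_Y(\Psi(Z))\subset V_Y\) for every cluster \(Y\) outside the core.

Let \(s'=\sum_jv'_jd'_j\) be such a slice for a term whose core is disjoint from \(Z^\circ\). Then \([v_i,v_j']=0\), and
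\[
  ss'=\sum_iv_i\,s'\,d_i=\sum_{i,j}v_iv'_j\,d'_jd_i=\sum_{i,j}v'_jv_i\,d_id'_j=\sum_jv_j'\,s\,d_j'=s's .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
\emph{Step 1: Letters.}
Apply Lemma~\ref{lem:cores} with \(\varepsilon=1/(6k\kappa\theta)\). By (S2), we can expand \(\Psi(Z)\) in products of self-adjoint bases of the slice spaces of its parts, orthonormal for the normalized trace. There are at most \(q^{2k}\) products, each has norm at most \(q^{k/2}\), and the coefficients are real and bounded by \(\norm{\Psi(Z)}\). We expand \(\Phi(Z)\) in the same way, with single sites as parts. This gives a finite sum
\[
  -\beta H=\sum_gc_gU_g,\qquad c_g>0 .
\]
We call the indices \(g\) \emph{letters}. Each \(U_g\) is a tensor product of self-adjoint contractions, its \emph{pieces}, on the parts of a set \(Z_g\). The coefficients of the letters that come from one term sum to at most \(\kappa\) times the norm of that term.

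Set \(h_g=1\) for \(\Psi\)-letters, \(h_g=\lambda\) for \(\Phi\)-letters, and \(p_g:=c_g\theta^{h_g}\). By splitting each letter into copies with smaller coefficients, we may assume \(p_g\le\frac16\). Two letters \emph{conflict}, written \(g\sim g'\), in each of the following cases:
\begin{itemize}[nosep]
\item \(g=g'\);
\item both are \(\Psi\)-letters and their cores intersect;
\item at least one is a \(\Phi\)-letter and \(Z_g\cap Z_{g'}\ne\emptyset\).
\end{itemize}
By Lemma~\ref{lem:cores}, the pieces of letters that do not conflict commute. Furthermore,
\begin{equation}\label{eq:letters}
  \sum_{g'\sim g}p_{g'}\le\frac{h_g}2,\qquad \sum_{g:\,x\in Z_g}p_g\le C_0:=\kappa\theta J+1 .
\end{equation}
Indeed, by~\eqref{eq:constants} the first sum is at most \(\frac16+k\kappa\theta\varepsilon+k\kappa\theta^\lambda\varepsilon_0=\frac12\) for a \(\Psi\)-letter, and at most \(k\kappa\theta J+\frac16\le\frac\lambda2\) for a \(\Phi\)-letter.

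\emph{Step 2: Bundles.}
A word \(w=(g_1,\dots,g_n)\), \(n\ge1\), is \emph{connected} if conflict defines a connected graph on its positions. Write
\[
  c_w:=\frac1{n!}\prod_ic_{g_i},\qquad U_w:=U_{g_1}\cdots U_{g_n},\qquad X_w:=\bigcup_iZ_{g_i},\qquad h_w:=\sum_ih_{g_i}.
\]
A set of words is \emph{compatible} if no letter of one word conflicts with a letter of another. Expand the exponential and split every word into its connected components. These commute, and components of lengths \(n_1,n_2,\dots\) can be interleaved in \((\sum_in_i)!/\prod_in_i!\) ways. Hence
\begin{equation}\label{eq:polymer}
  \e^{-\beta H}=\sum_{\Gamma}\prod_{w\in\Gamma}c_wU_w=\sum_\Gamma\prod_{w\in\Gamma}c_w\,\frac{U_w+U_w^*}2,
\end{equation}
where \(\Gamma\) runs over compatible sets of connected words. The second equality holds because reversing a word turns \(U_w\) into \(U_w^*\) and changes neither \(c_w\) nor compatibility.

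Let \(Y_1,\dots,Y_l\) be the \(R\)-components of \(X_w\). Each piece is supported in one of them, so \(U_w=u_1\otimes\dots\otimes u_l\), where the contraction \(u_i\) is the ordered product of the pieces in \(Y_i\). A \emph{bundle} is a pair \(b=(w,\zeta)\), where \(w\) is connected and \(\zeta_1,\dots,\zeta_l\) are cube roots of unity with product \(1\). It inherits \(X_b\), \(h_b\), its letters and compatibility from \(w\). Define
\[
  K_{b,Y_i}:=\mathbf 1+\tfrac14\bigl(\zeta_iu_i+\bar\zeta_iu_i^*\bigr),\qquad K_b:=\prod_iK_{b,Y_i},\qquad z_b:=\frac{4^l\,c_w}{2\cdot3^{l-1}} .
\]
For \(s\in\{-1,0,1\}^l\), the average of \(\prod_i\zeta_i^{s_i}\) over the \(3^{l-1}\) choices of \(\zeta\) is \(1\) if \(s\) is constant and \(0\) otherwise. Thus the average of \(K_b\) is \(\mathbf 1+4^{-l}(U_w+U_w^*)\), and~\eqref{eq:polymer} becomes
\begin{equation}\label{eq:bundles}
  \e^{-\beta H}=\sum_{\omega\text{ compatible}}\ \prod_{b\in\omega}z_b\,(K_b-\mathbf 1).
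\end{equation}
All factors in a compatible set of bundles commute.

\emph{Step 3: Weights.}
Put \(\pi_b:=z_b\,\e^{h_b}(3/2)^{|X_b|}\). We claim that for every letter \(g\),
\begin{equation}\label{eq:tree}
  \sum_{b\text{ containing }g}\pi_b\,3^{|X_b|}\le p_g .
\end{equation}
For a word of length \(n\) we have \(l\le|X_w|\le kn\). By the choice of \(\theta\),
\[
  \sum_\zeta\pi_b3^{|X_b|}\le18^{kn}\e^{h_w}c_w\le\frac1{n!}\prod_ip_{g_i}\e^{-h_{g_i}} .
\]
Marking a position that carries \(g\), we bound the left side of~\eqref{eq:tree} by \(p_g\e^{-h_g}\sup_Nt_N(g)\), where
\[
  t_N(g):=\sum_{n=0}^N\frac1{n!}\sum_{\substack{g_1,\dots,g_n:\\(g,g_1,\dots,g_n)\text{ connected}}}\ \prod_{i=1}^np_{g_i}\e^{-h_{g_i}} .
\]
We now use the standard induction for cluster expansions, cf.~\cite{KP}. Deleting the first position leaves connected words, each of which contains a letter in conflict with \(g\). Therefore
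\[
  t_{N+1}(g)\le\exp\Bigl(\sum_{g'\sim g}p_{g'}\e^{-h_{g'}}t_N(g')\Bigr).
\]
Since \(t_0=1\), \eqref{eq:letters} gives \(t_N(g)\le\e^{h_g}\) for all \(N\). This proves~\eqref{eq:tree}. It follows that \(\pi_b\le\frac16\), that~\eqref{eq:weights} holds, and that all sums over sets of bundles in this proof converge absolutely.

\emph{Step 4: Positivity.}
For a set \(I\) of letters, let \(\Xi(I)\) be the sum of \(\prod_{b\in\omega}(-z_b)\) over compatible \(\omega\) that use only letters from \(I\). In particular, \(\Xi(\emptyset)=1\). Let \(N(b)\) be the set of letters in conflict with a letter of \(b\). By~\eqref{eq:letters},
\begin{equation}\label{eq:product}
  \prod_{g\in N(b)}(1-p_g)^{-1}\le\exp\Bigl(2\sum_{g\in N(b)}p_g\Bigr)\le\e^{h_b}.
\end{equation}
We show by induction on \(|I|\) that \(\Xi(I)\ge(1-p_g)\,\Xi(I\setminus\{g\})>0\) for all \(g\in I\). At most one bundle of a compatible set contains \(g\), so
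\[
  \Xi(I)=\Xi(I\setminus\{g\})-\sum_bz_b\,\Xi(I\setminus N(b)),
\]
where \(b\) contains \(g\) and uses only letters from \(I\). We have \(g\in N(b)\). Removing the other letters of \(N(b)\) one at a time, the induction hypothesis and~\eqref{eq:product} give \(\Xi(I\setminus N(b))\le\e^{h_b}\,\Xi(I\setminus\{g\})\). Now~\eqref{eq:tree} completes the induction. The same removal argument then shows
\begin{equation}\label{eq:ratio}
  \Xi(I\setminus N(b))\le\e^{h_b}\,\Xi(I)\qquad\text{for all }I\text{ and }b .
\end{equation}

For compatible \(\omega\), let \(I_\omega\) be the complement of \(\bigcup_{b\in\omega}N(b)\) and set
\[
  \mu(\omega):=\Xi(I_\omega)\prod_{b\in\omega}z_b>0 .
\]
For all other \(\omega\), set \(\mu(\omega)=0\). Multiplying out the differences \(K_b-\mathbf 1\) in~\eqref{eq:bundles} gives \(\e^{-\beta H}=\sum_\omega\mu(\omega)\sigma_\omega\). The same computation with every \(K_b\) replaced by \(\mathbf 1\) gives \(\sum_\omega\mu(\omega)=1\). This proves~(a).

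\emph{Step 5: Domination.}
Fix a unit vector \(\phi\) and consider the probability measure
\[
  \mu_\phi(\omega):=\mu(\omega)\,\frac{\langle\phi,\sigma_\omega\phi\rangle}{\langle\phi,\e^{-\beta H}\phi\rangle}.
\]
If \(b\notin\omega\) and \(\omega\cup\{b\}\) is compatible, then \(\sigma_{\omega\cup\{b\}}=K_b\sigma_\omega\le(3/2)^{|X_b|}\sigma_\omega\). With~\eqref{eq:ratio} we get \(\mu_\phi(\omega\cup\{b\})\le\pi_b\,\mu_\phi(\omega)\), which holds trivially in the incompatible case. Enumerate the bundles and reveal one at a time whether they belong to \(\omega\). Given the past, the next bundle \(b\) is present with probability at most \(\pi_b\). So \(\mu_\phi\) can be coupled with \(\Prob\) in such a way that its sample is a subset of the independent one. Hence \(\sum_\omega\mu_\phi(\omega)f(\omega)\le\E[f]\). Since \(\phi\) is arbitrary, this is~(b).
\end{proof}

We record a consequence for later use. Fix \(A\). For \(X\subset\Lambda\), let
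\[
  O_X:=\sum_W[W,A]^*[W,A],
\]
where \(W\) runs over the \(q^{2|X|}\) tensor products of single-site Weyl (generalized Pauli) unitaries on \(X\). A contraction \(B\in\alg_X\) has Weyl coefficients of \(\ell^2\)-norm at most \(1\). By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:weyl}
  \norm{[B,A]\sigma^{1/2}}_2^2\le\Tr(\sigma O_X)\qquad\text{for all }\sigma\ge0 .
\end{equation}

\begin{lemma}\label{lem:local}
For admissible \(H\), we have \(\Tr(\rho O_X)\le|X|\,q^{2|X|}\,\e^{C_0|X|}\sum_{x\in X}\calE_x(A)\).
\end{lemma}

\begin{proof}
Let \(U\in\alg_X\) be unitary. As for commuting dynamics~\cite{LW}, only the factors that meet \(X\) matter. If there are \(n(\omega)\) of them, write \(\sigma_\omega=K\sigma'\), where \(K\) is their product. Then \(\sigma'\) commutes with \(K\) and \(U\), so
\[
  U\sigma_\omega U^*\le(3/2)^{n(\omega)}\sigma'\le3^{n(\omega)}\sigma_\omega .
\]
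By~\eqref{eq:weights}, \(\E[3^{n}]\le\e^{C_0|X|}\). Hence~\eqref{eq:domination} gives \(U\rho U^*\le\e^{C_0|X|}\rho\).

For \(W=\bigotimes_{x\in X}W_x\), the Leibniz rule gives \([W,A]=\sum_xU_x'[W_x,A]U_x\) with unitaries \(U_x,U_x'\in\alg_X\). Therefore
\[
  \norm{[W,A]\rho^{1/2}}_2^2\le|X|\,\e^{C_0|X|}\sum_{x\in X}\norm{[W_x,A]\rho^{1/2}}_2^2 .
\]
Expanding \(W_x\) in the basis \((G_{x,i})_i\) bounds each summand by \(\calE_x(A)\). It remains to sum over \(W\).
\end{proof}

\subsection{Proof of the conditional Poincar\'e inequality}

Let \(D=2\). We use two large integers: a multiple \(M\ge8R\) of \(8\), and \(m\ge150\,C_0M^2\). The value of \(M\) is fixed in~\eqref{eq:M} below. For \(a\in\Z^2\), write \(B_a(r):=\{x\in\Lambda: d(x,Ma)\le r\}\).

\subsubsection{Holes}

To each \emph{vertex} \(i\in\Z^2\) we assign the \emph{candidates} \(Mi+(t,0)\), \(t=0,\dots,M/8-1\). A factor with support \(Y\) is \emph{short} if \(\diam Y<M/2\) and \emph{long} otherwise. It \emph{blocks} a candidate \(u\) if
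\[
  d(u,Y)\le3\min\{\diam Y,\,M/2\}.
\]
A bundle blocks \(u\) if one of its factors does. Given \(\omega\), a vertex is \emph{bad} if all its candidates are blocked by bundles in \(\omega\), and \emph{good} otherwise.

\begin{lemma}\label{lem:holes}
There is \(c>0\), independent of \(M\), such that for every finite set \(\mathcal U\) of candidates,
\[
  \Prob(\text{all of }\mathcal U\text{ is blocked})\le\e^{-c|\mathcal U|}.
\]
\end{lemma}

\begin{proof}
We first show that a factor blocks at most \(C_1|Y|\) candidates, where \(C_1=100R\). Note that \(\diam Y\le R(|Y|-1)\). The points blocked by a short factor lie in a square of side \(7\diam Y<4M\). This square meets at most four rows of candidates, in at most \(7R|Y|\) points each.

For a long factor, take a maximal subset of \(Y\) with mutual distances larger than \(M/2\). Since \(Y\) is \(R\)-connected and \(\diam Y\ge M/2\), the open ball of radius \(M/4\) around each chosen point contains at least \(M/(4R)\) points of \(Y\). So at most \(4R|Y|/M\) points were chosen. Every blocked candidate lies within distance \(2M\) of one of them, and a ball of radius \(2M\) contains at most \(25M\) candidates. The claim follows.

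Next, if \(b\) blocks \(u\), then \(d(x,u)\le3R|X_b|\) for some \(x\in X_b\). By~\eqref{eq:weights},
\begin{equation}\label{eq:C2}
  \sum_{b\text{ blocks }u}\pi_b\,\e^{|X_b|/2}\le C_0\sum_{x\in\Z^2}\e^{-d(x,u)/(6R)}=:C_2 .
\end{equation}
Choose \(0<c\le1/(2C_1)\) so small that \(\e^{2cC_1C_2}-\e^{-2C_2}\le1\).

We argue by induction on \(|\mathcal U|\), the empty set being trivial. Fix \(u\in\mathcal U\), let \(\omega'\) consist of the bundles in \(\omega\) that block \(u\), and put \(n=\sum_{b\in\omega'}|X_b|\). If all of \(\mathcal U\) is blocked, then \(\omega'\ne\emptyset\). The candidates in \(\mathcal U\) not blocked by \(\omega'\) then form a proper subset with at least \(|\mathcal U|-C_1n\) elements. They must be blocked by \(\omega\setminus\omega'\), which is independent of \(\omega'\) and stochastically smaller than \(\omega\). By the induction hypothesis, the probability in question is at most
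\[
  \e^{-c|\mathcal U|}\Bigl(\E\bigl[\e^{cC_1n}\bigr]-\Prob(\omega'=\emptyset)\Bigr).
\]
By convexity, \(\e^{cC_1s}-1\le2cC_1\e^{s/2}\) for \(s\ge0\). Thus~\eqref{eq:C2} gives \(\E[\e^{cC_1n}]\le\e^{2cC_1C_2}\). Since \(\pi_b\le\frac12\), it also gives \(\Prob(\omega'=\emptyset)\ge\e^{-2C_2}\). The bracket is therefore at most \(1\).
\end{proof}

For a finite non-empty \(1\)-connected set \(T\subset\Z^2\), let \(\Omega_T\) be the event that at least \(|T|/16\) of the vertices in \(T+\{-1,0,1,2\}^2\) are bad. If \(|T|=1\), let \(\Omega_T\) instead be the sure event. Let \(N_T(\omega)\) be the sum of \(|X_b|\) over all \(b\in\omega\) that meet \(\bigcup_{a\in T}B_a(2M)\). Define the increasing functions
\[
  f_a:=\sum_{T\ni a}\mathbf 1_{\Omega_T}\,\e^{3N_T/m}\ge1,\qquad a\in\Z^2 .
\]
For \(|T|\ge2\), Lemma~\ref{lem:holes} and a union bound over the set of bad vertices give \(\Prob(\Omega_T)\le(2^{16}\e^{-cM/128})^{|T|}\). Since \(|B_a(2M)|\le25M^2\), convexity and~\eqref{eq:weights} give
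\[
  \E\bigl[\e^{6N_T/m}\bigr]\le\exp\bigl(\tfrac6m\,25M^2|T|\,C_0\bigr)\le\e^{|T|}.
\]
There are at most \(64^n\) sets \(T\ni a\) of size \(n\). We fix \(M\) so large that
\begin{equation}\label{eq:M}
  64\,\bigl(2^{16}\,\e^{1-cM/128}\bigr)^{1/2}\le\tfrac12 .
\end{equation}
The Cauchy-Schwarz inequality then yields
\begin{equation}\label{eq:peierls}
  \E[f_a]\le\e^{1/2}+\sum_{n\ge2}2^{-n}\le3,
  \qquad\text{and also}\qquad
  \sum_{T\ni a,\ |T|=n}\Prob(\Omega_T)\le2^{-n}\quad(n\ge2).
\end{equation}

\subsubsection{A random checkerboard}

Fix \(\omega\) with \(\mu(\omega)>0\). For a good vertex \(i\), let \(u_i\) be an unblocked candidate, and for a bad one let \(u_i=Mi\). Define a map of the plane by
\[
  \psi(x):=x-\sum_i\max\bigl\{0,\,1-4d(x,u_i)/M\bigr\}\,(u_i-Mi).
\]
The summands have disjoint supports, size at most \(M/8\) and Lipschitz constant at most \(\frac12\). Hence
\[
  \psi(u_i)=Mi,\qquad d(\psi(x),x)\le M/8,\qquad \tfrac12d(x,y)\le d(\psi(x),\psi(y))\le\tfrac32d(x,y).
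\]
The \emph{cells} are the non-empty sets
\[
  Q_a:=\{x\in\Lambda:\psi(x)\in Ma+[0,M)^2\}\subset B_a(2M),\qquad a\in\Z^2 .
\]
We identify a cell with its index. Its \emph{corners} are the vertices \(a+\{0,1\}^2\), and its parity is that of \(a_1+a_2\). The factors of \(\omega\) have two properties.

\begin{enumerate}[label=(G\arabic*)]
\item \emph{The cells met by a long factor form a \(1\)-connected set, and all their corners are bad.} The first claim holds since \(\frac32R<M\). For the second, each point of a cell is within distance \(5M/4\) of every candidate of each corner, while the blocking radius is \(3M/2\).

\item \emph{The cells met by a short factor lie in a \(2\times2\) square. If two of them have equal parity, their common corner \(i\) is bad.} The first claim holds since \(\diam\psi(Y)<M\). For the second, let \(x,y\in Y\) lie in the two cells. Each coordinate of \(Mi\) lies between those of \(\psi(x)\) and \(\psi(y)\). So \(d(x,u_i)\le2d(\psi(x),Mi)\le3\diam Y\), and \(u_i\) is blocked.
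\end{enumerate}

Call a cell \emph{white} if it is odd and all its corners are good, and \emph{black} otherwise. Link two black cells if some factor meets both, and call the resulting connected components \emph{blocks}. By (G1) and (G2), blocks are \(1\)-connected, and \emph{every factor meets at most one white cell and at most one block}. A factor that meets a white cell is short.

Moreover, \(\omega\in\Omega_T\) for every block \(T\). To see this, let \(|T|\ge2\) and let \(a\in T\) be linked to \(a'\ne a\). If the linking factor is long, or if \(a\) and \(a'\) have equal parity, then \(a\) has a bad corner. Otherwise the cells are adjacent, and the odd one has a bad corner because it is black. In all cases \(a+\{-1,0,1,2\}^2\) contains a bad vertex, and each vertex serves at most \(16\) cells \(a\).

\subsubsection{Splitting the white cells}

For a white cell \(w\) and a block \(T\) that are met by a common factor, let \(\mathcal M_{w,T}\subset\alg_{Q_w}\) be the \(*\)-algebra generated by the slices in \(Q_w\) of all such factors. Let \(\mathcal M_w\) be the commutative algebra generated by the factors supported in \(Q_w\). Factors belonging to different algebras commute and overlap only inside \(Q_w\). Applying (S1) twice, we see that these algebras commute with each other. The structure theorem for commuting finite-dimensional \(*\)-algebras, used as in~\cite{BV}, gives
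\[
  \Hi_{Q_w}=\bigoplus_{\eta_w}\bigotimes_T\Hi^{\eta_w}_{w,T}.
\]
All the algebras preserve the summands. On each summand, \(\mathcal M_{w,T}\) acts only on \(\Hi^{\eta_w}_{w,T}\), and \(\mathcal M_w\) acts by scalars. Here multiplicity spaces have been split into one-dimensional summands.

Let \(\Pi_{\eta_w}\in\alg_{Q_w}\) be the projection onto a summand, and put \(\Pi_\eta=\prod_w\Pi_{\eta_w}\) for \(\eta=(\eta_w)_w\). These projections commute with all factors of \(\omega\). We define
\begin{equation}\label{eq:rhoj}
  \rho_{\omega,\eta}:=\frac{\mu(\omega)\,\Pi_\eta\sigma_\omega}{\Tr\e^{-\beta H}},\qquad\text{so that}\qquad\rho=\sum_{\omega,\eta}\rho_{\omega,\eta}.
\end{equation}

Attach each pair \((w,T)\) to one cell of \(T\) at distance \(1\) from \(w\), which exists by (G2). Then
\[
  \operatorname{Ran}\Pi_\eta=\bigotimes_{a\text{ black}}\mathcal K_a,\qquad
  \mathcal K_a:=\Hi_{Q_a}\otimes\bigotimes_{(w,T)\text{ attached to }a}\Hi_{w,T}^{\eta_w}.
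\]
On this space, a factor is either a scalar or acts on spaces \(\mathcal K_a\) from a single block. In particular, \(\Pi_\eta\sigma_\omega\) is a tensor product over blocks. The indices \(a\) on which a factor with support \(Y\) acts form a set of diameter at most \(|Y|\). If the factor meets no white cell, this follows from (G1) and (G2). Otherwise all these indices are adjacent to the white cell, and \(|Y|\ge2\).

\subsubsection{Proof of Theorem~\ref{thm:poincare}}

We use the decomposition~\eqref{eq:rhoj}. Fix \(\omega\) and \(\eta\), and abbreviate \(\sigma=\Pi_\eta\sigma_\omega\), \(A'=\Pi_\eta A\Pi_\eta\) and \(O_a=O_{B_a((m+2)M)}\). By orthogonality,
\begin{equation}\label{eq:split}
  \min_z\norm{(A-z)\sigma^{1/2}}_2^2=\norm{(\mathbf 1-\Pi_\eta)A\sigma^{1/2}}_2^2+\min_z\norm{(A'-z)\sigma^{1/2}}_2^2 .
\end{equation}
We have \(\mathbf 1-\Pi_\eta\le\sum_w(\mathbf 1-\Pi_{\eta_w})\) and \((\mathbf 1-\Pi_{\eta_w})A\sigma^{1/2}=[A,\Pi_{\eta_w}]\sigma^{1/2}\). By~\eqref{eq:weyl}, the first term in~\eqref{eq:split} is at most \(\sum_{w\text{ white}}\Tr(\sigma O_w)\).

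For the second term we work on \(\bigotimes_a\mathcal K_a\). For a positive definite \(\chi\) and a set \(I\) of black cells, let
\[
  v(\chi,I):=\min_B\norm{(A'-B)\chi^{1/2}}_2^2,
\]
where \(B\) acts trivially on \(\mathcal K_a\) for all \(a\in I\). This quantity has three properties. The first two are the arguments of Holley-Stroock~\cite{HS} and Efron-Stein~\cite{ES}.

\begin{enumerate}[label=(V\arabic*)]
\item If \(\chi\le t\chi'\), then \(v(\chi,I)\le t\,v(\chi',I)\).

\item If \(\chi\) is a tensor product over disjoint sets \(I_1,\dots,I_n\) and the remaining cells, then \(v(\chi,\bigcup_jI_j)\le\sum_jv(\chi,I_j)\). Indeed, the minimizer for \(I_j\) is \(E_j(A')\), where \(E_j\) is the partial expectation in the normalized tensor factor of \(\chi\) on \(I_j\). The \(E_j\) are commuting orthogonal projections for the inner product \(\Tr(\chi B_1^*B_2)\). Hence \(1-\prod_jE_j\le\sum_j(1-E_j)\).

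\item If \(a\in I\) and \(\diam I<m\), then \(v(\sigma,I)\le\Tr(\sigma O_a)\). To see this, let \(B\) be the Haar average of \(U^*A'U\) over unitaries on \(\bigotimes_{a'\in I}\mathcal K_{a'}\). This gives \(v(\sigma,I)\le\sup_U\norm{[U,A']\sigma^{1/2}}_2^2\). Each \(U\) extends to a unitary \(\tilde U\) on the cells of \(I\) and the attached white cells, acting as the identity on the other summands of those white cells. This extension commutes with \(\Pi_\eta\) and is supported in \(B_a((m+2)M)\). Since \([U,A']=\Pi_\eta[\tilde U,A]\Pi_\eta\), the claim follows from~\eqref{eq:weyl}.
\end{enumerate}

By (V2), the second term in~\eqref{eq:split} is at most \(\sum_Tv(\sigma,T)\), summed over blocks. Fix a block \(T\). Divide it into patches \(I\) by a grid of \(m\times m\) squares with a uniformly random shift. A factor with support \(Y\) acts on more than one patch with probability at most \(2|Y|/m\). So there is a shift for which at most \(n\le2N_T/m\) factors do so. Let \(\chi\) be obtained from \(\sigma\) by deleting these \(n\) factors. It is a tensor product over the patches and the complement of \(T\), and commutativity gives \(2^{-n}\chi\le\sigma\le(3/2)^n\chi\). Using (V1), (V2), (V1) and (V3) in turn, we find
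\[
  v(\sigma,T)\le(3/2)^n\sum_Iv(\chi,I)\le3^n\sum_Iv(\sigma,I)\le\e^{3N_T/m}\sum_{a\in T}\Tr(\sigma O_a).
\]
Since \(\omega\in\Omega_T\), we have \(\e^{3N_T/m}\le f_a(\omega)\) for all \(a\in T\). Together with \(f_w\ge1\), this shows
\[
  \min_z\norm{(A-z)\sigma^{1/2}}_2^2\le\sum_{a\in\Z^2}f_a(\omega)\Tr(\sigma O_a).
\]
The operators \(O_a\) are positive and do not depend on \(\omega\) or \(\eta\). We sum over \(\eta\) and then over \(\omega\), and apply~\eqref{eq:domination} and~\eqref{eq:peierls}:
\[
  \sum_{\omega,\eta}\min_z\norm{(A-z)\rho_{\omega,\eta}^{1/2}}_2^2\le3\sum_a\Tr(\rho O_a).
\]
The sets \(B_a((m+2)M)\) have bounded size, and each site lies in a bounded number of them. By Lemma~\ref{lem:local}, the right side is at most \(C\calE(A)\). \qed

\subsection{Proof of the lifetime bound}

For an operator \(A\) on \(\Hi_\Lambda\otimes\Hi_\rf\), we define \(\calE(A)\) by the same formula as before, reading \(\rho\) as \(\rho\otimes\mathbf 1\). It is the sum of \(\calE(A_{rs})\) over the matrix entries \(A_{rs}\in\alg_\Lambda\) in an orthonormal basis of \(\Hi_\rf\).

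\begin{lemma}\label{lem:sep}
Let \(D=2\). If \(\xi=A\rho A^*\) is a state, then \(\Delta(\xi)^2\le C\calE(A)\).
\end{lemma}

\begin{proof}
With \(\rho_j\) from Theorem~\ref{thm:poincare}, the sequence \(\Theta=(A\rho_j^{1/2})_j\) is a unit vector in a direct sum of Hilbert-Schmidt spaces. Let \(\Theta'\) be its orthogonal projection onto the sequences of the form \((\rho_j^{1/2}\otimes B_j)_j\), with \(B_j\) acting on \(\Hi_\rf\). Theorem~\ref{thm:poincare}, applied to each entry of \(A\), gives \(\delta^2:=\norm{\Theta-\Theta'}^2\le C\calE(A)\).

We may assume \(\delta<1\). The pure states defined by \(\Theta\) and \(\Theta'/\norm{\Theta'}\) then have trace distance \(\delta\). Tracing out the index \(j\) and the column index maps the first to \(\sum_j\Theta_j\Theta_j^*=\xi\). It maps the second to a multiple of \(\sum_j\rho_j\otimes B_jB_j^*\), which is separable. Hence \(\Delta(\xi)\le\delta\).
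\end{proof}

Write \(y_A(\nu):=\sum_{x,i}\norm{[G_{x,i}(\nu),A]\rho^{1/2}}_2^2\), and let \(\langle\cdot\rangle_s\) denote the long-time average over \(s\).

\begin{lemma}\label{lem:freq}
For all \(A\), we have \(\bigl\langle\calE(\tau_{-s}(A))\bigr\rangle_s\le C\sum_\nu\gamma(\nu)\,y_A(\nu)\).
\end{lemma}

\begin{proof}
Put \(H_Z=\Psi(Z)+\Phi(Z)\). Then \([H,G_{x,i}]=\sum_{Z\ni x}[H_Z,G_{x,i}]\), and each summand lies in \(\alg_Z\) and has norm at most \(2\sqrt q\,\norm{H_Z}\). The Cauchy-Schwarz inequality, \eqref{eq:weyl} and Lemma~\ref{lem:local} give
\begin{equation}\label{eq:moment}
  \sum_{x,i}\norm{[[H,G_{x,i}],A]\rho^{1/2}}_2^2\le C\sum_x\sum_{Z\ni x}\norm{H_Z}\sum_{x'\in Z}\calE_{x'}(A)\le\frac{\nu_0^2}2\,\calE(A)
\end{equation}
for a constant \(\nu_0>0\).

For any \(G\in\alg_\Lambda\) we have \(\norm{[G,\tau_{-s}(A)]\rho^{1/2}}_2=\norm{[\tau_s(G),A]\rho^{1/2}}_2\), and averaging the square over \(s\) removes the cross terms between different frequencies. Thus \(\langle\calE(\tau_{-s}(A))\rangle_s=\sum_\nu y_A(\nu)\). Apply~\eqref{eq:moment} to \(\tau_{-s}(A)\) and average. Since \([H,G](\nu)=\nu G(\nu)\), this gives
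\[
  \sum_\nu\nu^2y_A(\nu)\le\frac{\nu_0^2}2\sum_\nu y_A(\nu).
\]
So the frequencies \(|\nu|\le\nu_0\) carry at least half of \(\sum_\nu y_A(\nu)\). On this interval \(\gamma\) has a positive minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides of the claimed inequality are continuous in \(\xi_0\), so we may assume that \(\xi_0\) has full rank. Then \(\xi_t\) has full rank too, because \(\rho\otimes\mathbf 1\) is stationary. The reference marginal is constant in time. The entropy production is therefore
\[
  \Sigma(t):=-\frac{\mathrm d}{\mathrm dt}S(\xi_t\Vert\rho\otimes\xi_0^\rf)=-\Tr\bigl(\calL(\xi_t)(\log\xi_t+\beta H)\bigr).
\]
We compare it with a Dirichlet form in the usual way, cf.~\cite{KT}. The contribution of \(\calL_0\) is non-negative by monotonicity of the relative entropy. Write \(\xi_t=\sum_nr_n|n\rangle\langle n|\). Since \(G(\nu)\) raises the energy by \(\nu\),
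\[
  \Sigma(t)\ge\sum_{x,i,\nu}\sum_{n,n'}\gamma(\nu)\,|\langle n'|G_{x,i}(\nu)|n\rangle|^2\;r_n\log\frac{r_n}{\e^{\beta\nu}r_{n'}} .
\]
Use \(a\log(a/b)\ge(a-b)+(\sqrt a-\sqrt b)^2\) with \(a=r_n\) and \(b=\e^{\beta\nu}r_{n'}\). The terms \(a-b\) sum to zero, as one sees by exchanging \((\nu,n,n')\) with \((-\nu,n',n)\) and using \(\gamma(\nu)\e^{\beta\nu}=\gamma(-\nu)\). Let \(A:=\xi_t^{1/2}\rho^{-1/2}\). Since \(\rho^{-1/2}G(\nu)\rho^{1/2}=\e^{\beta\nu/2}G(\nu)\), we obtain
\[
  \Sigma(t)\ge\sum_{x,i,\nu}\gamma(\nu)\,\norm{G_{x,i}(\nu)\xi_t^{1/2}-\e^{\beta\nu/2}\xi_t^{1/2}G_{x,i}(\nu)}_2^2=\sum_\nu\gamma(\nu)\,y_A(\nu).
\]

We have \(\tau_{-s}(A)\,\rho\,\tau_{-s}(A)^*=\tau_{-s}(\xi_t)\), and \(\Delta\) is invariant under unitaries on \(\Hi_\Lambda\). By Lemma~\ref{lem:sep}, \(\Delta(\xi_t)^2\le C\calE(\tau_{-s}(A))\) for every \(s\). Averaging and using Lemma~\ref{lem:freq}, we get \(\Delta(\xi_t)^2\le C\,\Sigma(t)\). Finally, channels on \(\Hi_\Lambda\) cannot increase \(\Delta\). Hence
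\[
  t\,\Delta(\xi_t)^2\le\int_0^t\Delta(\xi_{t'})^2\,\mathrm dt'\le C\int_0^t\Sigma(t')\,\mathrm dt'\le C\,S(\xi_0\Vert\rho\otimes\xi_0^\rf).\qedhere
\]
\end{proof}

\subsection{Sharpness of the assumptions}\label{sec:sharp}

\subsubsection{Bounded strength}
In the notation of Example~\ref{ex:toric}, consider
\[
  H=\sum_{s\ne s'}\frac{\mathbf 1-A_sA_{s'}}{d(s,s')^2}+\sum_{p\ne p'}\frac{\mathbf 1-B_pB_{p'}}{d(p,p')^2}.
\]
This interaction is commuting and \(8\)-body. It satisfies the decay assumption with \(F(r)=Cr^{-2}\) beyond a fixed distance and \(F=\infty\) below it. Its strength grows only like \(\log L\).

Take Pauli couplings, Metropolis rates and \(\calL_0=0\), and let \(\xi_0\) be a Bell pair encoded in the toric code space. A non-trivial single-qubit Pauli operator flips two or four stabilizers. It thus maps the code space, where \(H=0\), into an eigenspace of energy at least \(c_1\log L\), for an absolute constant \(c_1>0\) and large \(L\). Therefore
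\[
  \norm{\xi_t-\xi_0}_1\le t\,\norm{\calL(\xi_0)}_1\le12\,t\,L^{2-c_1\beta}.
\]
For \(c_1\beta>4\) the qubit survives for times much longer than \(|\Lambda|\), so the conclusion of Corollary~\ref{cor:lifetime} fails. The growing anyon gap is the mechanism of~\cite{CRL}. For unnormalized power laws, the condition \(\alpha>2\) is thus optimal.

\subsubsection{Decay}
Place the qubits of the four-dimensional toric code on the sites of \(\Z^2\) in any order. The interaction is commuting, \(6\)-body and of bounded strength. At low temperature its lifetime grows faster than any power of \(|\Lambda|\)~\cite{AHHH,CLBT}. Hence assumption (iii) of Definition~\ref{def:adm} cannot be removed.

\section{Applications to thermal states}

\subsection{Area law for the entanglement of formation}

For \(X\subset\Lambda\), the entanglement of formation \(E_{\mathrm F}(\rho;X)\) is the infimum, over all decompositions of \(\rho\) into pure states, of the average entanglement entropy between \(X\) and \(\Lambda\setminus X\). Let \(\partial_RX:=\{x\in X:d(x,\Lambda\setminus X)\le R\}\).

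\begin{theorem}[Thermal area law]\label{thm:area}
Let \(H\) be admissible on a finite \(\Lambda\subset\Z^D\), and let \(R\) and \(C_0\) be as in Theorem~\ref{thm:mix}. Then, for all \(X\subset\Lambda\),
\[
  E_{\mathrm F}(\rho;X)\le C_0\,|\partial_RX|\,\log q .
\]
\end{theorem}

The interaction energy across the cut may here be proportional to the volume. For \(D=1\), the entanglement between the two halves of a chain is bounded uniformly in its length, also in phases with Dyson-type order.

\subsection{Absence of topological order}

Call a pure state \emph{\(\ell\)-trivial} if it has the form \(U_2U_1|0\cdots0\rangle\), where each of \(U_1\) and \(U_2\) is a product of mutually commuting unitaries with supports of diameter at most \(\ell\). Conjugation by \(U_2U_1\) enlarges supports by a distance of at most \(2\ell\).

\begin{theorem}[No thermal topological order in the plane]\label{thm:trivial}
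Let \(H\) be admissible on a finite \(\Lambda\subset\Z^2\) and let \(\delta\in(0,1)\). Then \(\rho\) is within trace distance \(\delta\) of a mixture of \(\ell\)-trivial states, where \(\ell=C\log(2|\Lambda|/\delta)\).
\end{theorem}

\section{Proofs of applications}

Let \(\hat\mu(\omega):=\mu(\omega)\Tr\sigma_\omega/\Tr\e^{-\beta H}\) be the weight of \(\omega\) in the Gibbs state. Taking the trace of~\eqref{eq:domination} shows that \(\sum_\omega\hat\mu(\omega)f(\omega)\le\E[f]\) for increasing \(f\ge0\).

\subsection{Proof of Theorem~\ref{thm:area}}

The operator \(\sigma_\omega\) is the sum of the unnormalized pure states \(\sigma_\omega^{1/2}|s\rangle\), where \(s\) runs over a product basis. By commutativity, \(\sigma_\omega^{1/2}\) is the product of the square roots of the factors. A square root supported on \(Y\) has operator Schmidt rank \(1\) if \(Y\) lies on one side of the cut. Otherwise its rank is at most \(q^{2\min\{|Y\cap X|,|Y\setminus X|\}}\le q^{|Y|}\), and \(Y\) meets \(\partial_RX\) because it is \(R\)-connected.

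Each of these pure states therefore has entanglement entropy at most \(f(\omega)\log q\), where \(f(\omega)\) is the sum of \(|X_b|\) over the bundles in \(\omega\) that meet \(\partial_RX\). This function is increasing, and \(\E[f]\le C_0|\partial_RX|\) by~\eqref{eq:weights}. \qed

\subsection{Proof of Theorem~\ref{thm:trivial}}

At most \(25|\Lambda|\) indices \(a\) have \(B_a(2M)\ne\emptyset\), and every block \(T\) satisfies \(\omega\in\Omega_T\). By~\eqref{eq:peierls}, the \(\hat\mu\)-probability that some block has more than \(n\ge1\) cells is at most \(25|\Lambda|2^{-n}\). Take \(n=\lceil\log_2(25|\Lambda|/\delta)\rceil\), discard these \(\omega\) from~\eqref{eq:rhoj} and renormalize. This changes \(\rho\) by at most \(\delta\) in trace distance.

Each remaining \(\rho_{\omega,\eta}\) is a tensor product over blocks. It is thus a mixture of vectors \(\bigotimes_T\phi_T\) with \(\phi_T\in\bigotimes_{a\in T}\mathcal K_a\). Choose a unit vector in \(\Hi_{Q_a}\) for each black cell \(a\), and one in each space \(\Hi_{w,T}^{\eta_w}\). Their product \(\phi\in\operatorname{Ran}\Pi_\eta\) is a product over blocks and also a product over the physical cells. Hence \(\phi=U_1|0\cdots0\rangle\) with one unitary per cell.

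For each block \(T\), choose a unitary on \(\bigotimes_{a\in T}\mathcal K_a\) that maps the corresponding component of \(\phi\) to \(\phi_T\), and extend it as in (V3). The extensions commute with all projections onto summands of white cells. Within each joint summand they act on different tensor factors, so they commute with each other. Their supports have diameter at most \((n+5)M\), and their product \(U_2\) maps \(\phi\) to \(\bigotimes_T\phi_T\). \qed

\section{Conclusions}

Commuting few-body interactions of bounded strength cannot make a planar system a self-correcting quantum memory, however slowly they decay. Their long-range part can create classical order, but at positive temperature it enters the Gibbs state only through the probabilities with which short-range factors occur. A planar memory with decaying couplings must therefore use unbounded strength, terms on unboundedly many spins, or interactions that are not small perturbations of commuting ones.

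We have not treated the last two possibilities. In particular, our threshold \(\varepsilon_0\) vanishes as \(\beta\to\infty\), so a fixed non-commuting perturbation is not covered at arbitrarily low temperature. The constants also grow very quickly with \(\beta\). Finding their true size would show how much long-range interactions can prolong the life of a qubit at a given temperature.

\end{document}
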